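# Eventually Exact Regenerating Codes with Uncoded Repair for Distributed Storage Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regenerating codes repair a failed storage node either exactly or functionally. Exact repair preserves the stored data, but it misses most of the optimal storage–bandwidth tradeoff, and at high rates it needs exponential sub-packetization. Functional repair attains the whole tradeoff, but it abandons the original encoding. We show that this conflict disappears once a repair may overwrite one chunk on each of a few recently repaired nodes. The cut-set bound remains valid in this model. For all $(n,k,d)$ and every corner point, with $\alpha$ chunks per node, we construct explicit codes that attain the bound with uncoded repair from arbitrary helpers. After every repair, any $k$ nodes recover the file, and all but $\alpha-1$ nodes hold exactly their original contents. We also repair unmodified Reed–Solomon codes at the cut-set bound, with sub-packetization $n-k$, over any field with at least $n+\binom{n-k}{2}$ elements. For long linear codes, we prove that our delay and our number of overwritten chunks are both optimal.

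## I. Introduction

A distributed storage system encodes a file over $n$ nodes so that any $k$ of them can recover it. When a node fails, a replacement is built from data sent by $d$ surviving nodes, called *helpers*. Dimakis et al. [1] determined the optimal tradeoff between storage and repair bandwidth, known as the *cut-set bound*. Codes designed for this tradeoff are called *regenerating codes*.

There are two notions of repair, and each has a serious drawback. *Exact repair* restores the lost data, so the code never changes and can be systematic. However, it cannot attain most interior points of the tradeoff [2], [3]. At the minimum storage point with $d=n-1$, a linear exact-repair code must also split each node into $\exp(\Omega(k/(n-k)))$ pieces [4].

*Functional repair* only restores the fault tolerance, and it avoids both obstacles. Hu, Lee, and Shum [5] showed that for $k=n-2$, two chunks per node suffice even with *uncoded repair*, in which each helper simply forwards a stored chunk. In return, the encoding changes with every failure. The original data do not stay in the clear, and the known constructions for general parameters search for new coefficients over a large field in every round.

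Both notions assume that a repair writes only to the new node. In this paper, we drop that assumption. The repairer may also send a few chunks, called *write-backs*, to recently repaired nodes. A new node then starts with temporary contents that give full fault tolerance at once. Its original contents are restored piece by piece, from data that later repairs have to read anyway. We call the resulting codes *eventually exact regenerating (EER) codes*.

Our contributions are as follows.

- We construct EER codes for every corner point of the cut-set bound and all $(n,k,d)$ (Theorem 1). Repair is uncoded, works with any $d$ helpers, and consists of one polynomial interpolation over a field of linear size. A node with $\alpha$ chunks regains its original contents after $\alpha-1$ further rounds, and each round has at most $\alpha-1$ write-backs.
- At the minimum storage point, we repair ordinary Reed–Solomon codes at the cut-set bound with $d-k+1$ symbols per node (Theorem 2). We also give a single code with uncoded repair that is optimal for each number of concurrent failures up to $\min\{k,d-k+1\}$ (Theorem 3).
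- We prove that write-backs cannot beat the cut-set bound (Lemma 1). We also prove that long linear codes can have neither a shorter delay nor fewer write-backs than ours (Theorem 4).

These results concern the enlarged model. The amount of data fetched from helpers is exactly optimal, but write-backs are additional traffic, amounting to less than one node's contents per failure. Without write-backs, eventual exactness is the same as exactness, and the impossibility results above apply.

Section II discusses earlier work, and Section III defines the model. Section IV treats the whole tradeoff, and Section V treats the minimum storage point. Section VI evaluates the costs, and Section VII concludes.

## II. Background and Related Work

Wu [6] proved that functional repair attains the cut-set bound for unboundedly many rounds over a fixed finite field. Uncoded functional repair was implemented in NCCloud [7] and analyzed for $k=n-2$ in [5]. Hollmann [8] constructed such codes for $k=d=n-1$.

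The strongest results on uncoded functional repair that we know are due to Gao and Shum [9], [10]. They attain every corner point when the scheme may choose its helpers. Gao and Hou [11] treat concurrent failures at minimum storage, again with chosen helpers. These codes do not return to their original contents. We borrow from this line of work the idea of reading the same chunk position at all helpers and rotating that position over time.

For exact repair, Shah et al. [2] ruled out nearly all interior points of the cut-set bound, and Tian [3] proved a non-vanishing gap. The linear exact-repair tradeoff has recently been characterized in [12]. Sub-packetization lower bounds appear in [4], and in [13] for uncoded repair. Reed–Solomon codes can meet the cut-set bound with exact repair, but the construction of Tamo, Ye, and Barg [14] needs superexponential sub-packetization.

Several approaches postpone repair work. Lazy repair [15] and cooperative repair [16] handle failures in batches, so fault tolerance drops while a batch accumulates. Luby [17] studies repairers that may read from and write to any node, and he measures the amount read. Our model is of this kind. Li, Wang, and Li [18] spread the regeneration of a node over several rounds in order to contact fewer nodes. In contrast to lazy schemes, we restore recovery from any $k$ nodes after every single failure, with no extra storage.

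Our proofs reuse several known devices: the symmetry of product-matrix codes [19], precoding with Moore matrices [20], the partial fractions of cross-subspace alignment [21], stripe-by-stripe decoding as in piggybacking [22], and pairwise coupling of layers [23]. The new ingredient is a moving layout in which a temporary chunk is replaced in the very round in which it is read.

## III. System Model for EER Codes

### A. Basics of Repair with Write-Back

Fix $1\le k\le d\le n-1$, and let $s=d-k+1$. A file of $M$ symbols is stored on $n$ nodes, each holding $A$ symbols.

**Definition 1 (Repair with write-back).** In round $t=1,2,\ldots$, an adversary erases one node and names $d$ other nodes as helpers.

1. Each helper sends $\beta$ symbols, computed from its current contents, to a repairer.
2. From these $d\beta$ symbols alone, the repairer computes the contents of the new node. It may also compute write-back symbols and send them to surviving nodes.
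3. A node that receives write-backs replaces its contents by a function of its old contents and those symbols.

All functions may depend on the past failures and helper sets. The repairer retains no file data between rounds. Any $k$ nodes must determine the file, both initially and after every round. □

The repairer corresponds to the proxy in NCCloud [7]. The usual model is the special case with no write-backs.

**Definition 2 (Lag).** The initial contents of a node are its *home contents*. A scheme has *lag* $L$ if, after every round, each node that did not fail in the last $L$ rounds holds its home contents. An *EER code* is a scheme with finite lag. □

Thus lag $0$ means exact repair. With lag $L$, at most $L$ nodes are away from home at any time.

### B. Formulation of the Repair Problem

Write-backs do not enlarge the achievable region. We prove the following lemma in the Appendix.

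**Lemma 1.** *Every scheme in Definition 1, linear or not, satisfies*
$$M\le\sum_{i=0}^{k-1}\min\{A,(d-i)\beta\}. \tag{1}$$

We call a group of $\beta$ symbols a *chunk*. The corner points of (1) have $A=\alpha\beta$ for an integer $\alpha$ with $s\le\alpha\le d$. At such a point, $M=B\beta$, where
$$B=\sum_{y=s}^{d}\min\{\alpha,y\}=\alpha d-\binom{\alpha}{2}-\binom{s}{2}. \tag{2}$$
The minimum storage point is $\alpha=s$, where $B=ks$. The other rational points of the tradeoff are obtained by concatenating codes for adjacent corners.

In all our constructions, a chunk is one field element. The *birth* of a node is the last round $\tau$ in which it failed, with $\tau=-\infty$ if it has never failed. After round $t$, its *age* is $t-\tau$. A node is *young* if its age is at most $\alpha-2$. There are at most $\alpha-1$ young nodes, and their births are distinct modulo $\alpha$.

**Summary.** We seek codes that store $B$ chunks, fetch one chunk from each helper, and keep every node at home unless it is young.

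## IV. Existence

We construct EER codes at every corner point. An inner code handles repair, and $\binom s2$ outer checks ensure recovery from any $k$ nodes.

Let $q\ge n+\alpha$ be a prime power. Choose distinct elements $a_1,\ldots,a_n,\sigma_0,\ldots,\sigma_{\alpha-1}$ of $\mathbb F_q$. Subscripts of $\sigma$ and of the polynomials $g_c$ below are read modulo $\alpha$. For a field $K\supseteq\mathbb F_q$, let $\mathcal G(K)$ be the space of tuples $g=(g_0,\ldots,g_{\alpha-1})$ of polynomials over $K$ of degree less than $d$ such that
$$g_u(\sigma_v)=g_v(\sigma_u)\qquad\text{for all }u\ne v. \tag{3}$$
Its dimension is at least $\alpha d-\binom\alpha2$.

Each node has $\alpha$ slots, indexed modulo $\alpha$.

**Definition 3 (Layout).** After round $t$, slot $c$ of a node $j$ with birth $\tau$ holds
$$\begin{cases} g_c(a_j), & \text{if $c$ is congruent to one of }\tau,\tau+1,\ldots,t,\\ g_c(\sigma_\tau), & \text{otherwise.}\end{cases}$$
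The home contents of node $j$ are $(g_c(a_j))_c$. □

A node that is not young is therefore at home. In each slot $c$, the $n$ nodes hold values of $g_c$ at $n$ distinct points.

For example, let $\alpha=3$ and $t\equiv2$. The layout is as follows.

| Node | Slot 0 | Slot 1 | Slot 2 |
|---|---|---|---|
| $i$, born in round $t$ | $g_0(\sigma_2)$ | $g_1(\sigma_2)$ | $g_2(a_i)$ |
| $j$, born in round $t-1$ | $g_0(\sigma_1)$ | $g_1(a_j)$ | $g_2(a_j)$ |
| any other node $l$ | $g_0(a_l)$ | $g_1(a_l)$ | $g_2(a_l)$ |

The next round reads slot 0 and learns $g_0$. This fills the new node, brings node $j$ home, and restores one more slot of node $i$.

We now give three lemmas. Lemma 2 maintains the layout, Lemma 3 bounds what $k$ nodes fail to see, and Lemma 4 describes the outer checks.

**Lemma 2.** *For any failed node and any $d$ helpers, the layout can be maintained by reading one chunk from each helper and overwriting one chunk on each surviving young node.*

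*Proof.* In round $t$, every helper sends slot $t$. These chunks are values of $g_t$ at $d$ distinct points, so the repairer can interpolate $g_t$.

Suppose node $i$ has failed. Its new contents must be $g_t(a_i)$ in slot $t$ and $g_c(\sigma_t)$ in each slot $c\not\equiv t$. By (3), the latter equals $g_t(\sigma_c)$, which the repairer knows.

At a surviving node $j$, the layouts after rounds $t-1$ and $t$ differ only in slot $t$, and only if $j$ was young. In that case, the repairer overwrites the slot with $g_t(a_j)$. ∎

Fix a round $t$ and a set $S$ of $k$ nodes. Let $N$ be the space of all $g\in\mathcal G(\mathbb F_q)$ for which every chunk held by $S$ after round $t$ is zero.

**Lemma 3.** $\dim N\le\binom s2$.

*Proof.* List the slots as $c_p=t+1+p$ for $p=0,\ldots,\alpha-1$. Let $N_p$ consist of those $g\in N$ with $g_{c_0}=\cdots=g_{c_{p-1}}=0$. Then $N_0=N$ and $N_\alpha=0$.

Let $g\in N_p$. By (3), $g_{c_p}$ vanishes at the $p$ points $\sigma_{c_0},\ldots,\sigma_{c_{p-1}}$. It also vanishes at the $k$ distinct points used by the nodes of $S$ in slot $c_p$.

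We claim that these two sets of points are disjoint. If a node with birth $\tau$ uses $\sigma_\tau$ in slot $c_p$, then Definition 3 gives $t+1+p<\tau+\alpha\le t+\alpha$. Hence $\tau\equiv c_{p'}$ for some $p'$ with $p<p'\le\alpha-1$, which proves the claim.

So $g_{c_p}$ has $k+p$ prescribed roots, and
$$\dim(N_p/N_{p+1})\le\max\{0,\,d-k-p\}=\max\{0,\,s-1-p\}.$$
Summing over $p$ proves the lemma. ∎

Let $D=\alpha+s-1$, $m=\alpha D$, and $K=\mathbb F_{q^m}=\mathbb F_q(\omega)$. Define $K$-linear functionals on $\mathcal G(K)$ by
$$Z_i(g)=\sum_{c=0}^{\alpha-1}\omega_i^{\,cD}\,g_c(\omega_i),\qquad \omega_i=\omega^{q^i}.$$

**Lemma 4.** *The functional $Z_0$ is injective on $N$.*

*Proof.* If $s=1$, then $N=0$. Otherwise $m\ge2$, so $\omega\notin\mathbb F_q$.

Let $\pi(x)$ be the product of $x-a_j$ over the nodes $j\in S$ that are not young. Then $\deg\pi\ge k-\alpha+1$ and $\pi(\omega)\ne0$. For $g\in N$, we can write $g_c=\pi h_c$, where
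$$\deg h_c\le d-1-(k-\alpha+1)<D.$$
Thus $Z_0(g)=\pi(\omega)H(\omega)$, where $H(x)=\sum_c x^{cD}h_c(x)$.

The summands of $H$ have disjoint supports, so $H\ne0$ whenever $g\ne0$. Since $H\in\mathbb F_q[x]$ has degree less than $m$, it follows that $H(\omega)\ne0$. ∎

**Theorem 1.** *Let $1\le k\le d\le n-1$ and $d-k+1\le\alpha\le d$, and let $q\ge n+\alpha$ be a prime power. There is an explicit linear EER code over $\mathbb F_{q^m}$, with $m=\alpha(\alpha+d-k)<2\alpha^2$, that stores $B$ chunks using $\alpha$ chunks per node. For every sequence of failures and helper sets:*

1. *each helper reads and sends one stored chunk, so the code attains (1);*
2. *the lag is $\alpha-1$, and each round has at most $\alpha-1$ write-backs;*
3. *all repair coefficients lie in $\mathbb F_q$, and they are determined by the failed node, the helper set, the round number modulo $\alpha$, and the previous $\alpha-1$ failures;*
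4. *the code is systematic, and at any time all but at most $\binom\alpha2$ file chunks are stored uncoded in their original slots.*

*Proof.* Consider the space
$$\Big\{g\in\mathcal G(K): Z_i(g)=0\text{ for }0\le i<\tbinom s2\Big\}.$$
By (2), its dimension is at least $B$. Let $\mathcal C$ be a $B$-dimensional subspace. We encode the file as an element of $\mathcal C$ and use the layout of Definition 3. Lemma 2 and its proof give statements 1–3.

We next show that any $k$ nodes determine the file. Suppose that $g\in\mathcal C$ and that all chunks held by $S$ are zero. These conditions and (3) form a linear system with coefficients in $\mathbb F_q$. Hence $g=\sum_{l=1}^{\nu}\lambda_l g^{(l)}$, where $g^{(1)},\ldots,g^{(\nu)}$ is a basis of $N$ and $\lambda_l\in K$. By Lemma 3, $\nu\le\binom s2$.

By Lemma 4, the elements $\xi_l=Z_0(g^{(l)})$ are linearly independent over $\mathbb F_q$. Since each $g^{(l)}$ has coefficients in $\mathbb F_q$, we have $Z_i(g^{(l)})=\xi_l^{q^i}$. The outer checks therefore give
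$$\sum_{l=1}^{\nu}\lambda_l\,\xi_l^{q^i}=0\qquad(0\le i<\nu).$$
The Moore matrix $(\xi_l^{q^i})$ of $\mathbb F_q$-independent elements is nonsingular [24, Lemma 3.51]. Thus every $\lambda_l$ is zero, and $g=0$.

Finally, the home slots of nodes $1,\ldots,k$ determine $g$, so they contain an information set of $\mathcal C$. We place the file in those $B$ slots. A young node of age $u$ has $\alpha-1-u$ temporary slots, so there are at most $\binom\alpha2$ temporary slots in total. This proves statement 4. ∎

## V. Deterministic EER Codes at Minimum Storage

We now take $\alpha=s$ and $B=ks$, so that the code is maximum distance separable (MDS) after every round. We give two refinements of Theorem 1. The first removes the extension field, at the cost of letting helpers encode. The second keeps repair uncoded and handles concurrent failures.

### A. Repair of Reed–Solomon Codes

**Storing a file.** The file consists of $s$ *stripes* $f_0,\ldots,f_{s-1}\in\mathbb F_q[x]$, each of degree less than $k$. Node $j$ stores $f_0(a_j),\ldots,f_{s-1}(a_j)$, where $a_1,\ldots,a_n$ are any distinct points. This is the usual Reed–Solomon code applied to $s$ stripes.

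Assume $q\ge n+\binom s2$. To each stripe $e\ge1$, assign $e$ spare points $b_{e,0},\ldots,b_{e,e-1}$, all distinct from each other and from the $a_j$. Write $b_e(t)=b_{e,\,t\bmod e}$.

Round $t$ uses nonzero weights $w_e(t)$, chosen below, and the rational function
$$G_t(x)=\sum_{e=0}^{s-1}\psi_{t,e}(x)f_e(x),\qquad \psi_{t,0}=1,\qquad \psi_{t,e}(x)=\frac{w_e(t)}{x-b_e(t)}\quad(e\ge1).$$

We maintain two invariants for each node $j$ with birth $\tau$ and age $u\le s-1$.

- **(I1)** The node holds $G_\tau(a_j),\ldots,G_{\tau+u}(a_j)$, together with $f_e(b_e(\tau))$ for $u<e\le s-1$.
- **(I2)** The matrix $\big(\psi_{\tau+i,e}(a_j)\big)_{0\le i,e\le u}$ is invertible.

On reaching age $s-1$, the node inverts this matrix locally and replaces its contents by its home contents.

**The $t$-th round of repair.**

*Step 1 (Coefficient construction).* Choose $w_1(t),\ldots,w_{s-1}(t)$ in this order. If no surviving node has birth $t-e$, set $w_e(t)=1$.

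Otherwise, let $j$ be that node. The determinant required by (I2) for age $e$ involves only $w_1(t),\ldots,w_e(t)$ among the new weights, and it is affine in $w_e(t)$. Its slope is the node's previous determinant divided by $a_j-b_e(t)$, which is nonzero. Since $q\ge n\ge3$ when $s\ge2$, we can fix two nonzero field elements in advance. At least one of them makes the determinant nonzero, and we take it as $w_e(t)$.

*Step 2 (Download).* A helper $j$ that is at home sends $G_t(a_j)$. A young helper has birth $\tau=t-e$ for some $1\le e\le s-1$. It sends $f_e(b_e(\tau))$, which it holds by (I1), and which equals $f_e(b_e(t))$.

The polynomial
$$P_t(x)=G_t(x)\prod_{e=1}^{s-1}\big(x-b_e(t)\big)$$
has degree less than $k+s-1=d$. Moreover, $P_t(b_e(t))$ is a known nonzero multiple of $f_e(b_e(t))$. The messages therefore give $P_t$ at $d$ distinct points, and the repairer interpolates it.

*Step 3 (Writes).* The new node $i$ receives $G_t(a_i)$ and $f_e(b_e(t))$ for $1\le e\le s-1$. All of these follow from $P_t$. For each such $e$, a surviving node $j$ with birth $t-e$ receives $G_t(a_j)$ in place of its chunk $f_e(b_e(t))$. Both invariants are preserved.

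**Theorem 2.** *Let $s=d-k+1$ and $q\ge n+\binom s2$. Every $[n,k]$ Reed–Solomon code over $\mathbb F_q$, applied to $s$ stripes, can be repaired at the cut-set bound by downloading one symbol from each of any $d$ helpers. The system is MDS after every round. The lag is $s-1$, and each round has at most $s-1$ write-backs.*

*Proof.* Only the MDS property remains to be shown. Suppose that all chunks of some $k$ nodes are zero after round $t$. We prove that $f_e=0$ by downward induction on $e$.

Assume that $f_{e'}=0$ for all $e'>e$. Each of the $k$ nodes supplies a root of $f_e$.

- A node $j$ at home gives $f_e(a_j)=0$.
- For a young node $j$ of age $u\ge e$, all stripes beyond $u$ vanish. Then (I1) and (I2) give $f_0(a_j)=\cdots=f_u(a_j)=0$.
- A young node of age $u<e$ and birth $\tau$ gives $f_e(b_e(\tau))=0$.

Nodes of the last kind have distinct births in $(t-e,t]$, so their points $b_e(\tau)$ are distinct. Thus $f_e$ has $k$ distinct roots, and $f_e=0$. ∎

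### B. Concurrent Failures

Suppose that $h\le\min\{k,s\}$ nodes fail together and are repaired from $d-h+1$ helpers. For $d=n-1$, the helpers are all the survivors.

The cut-set argument of [25] applies even with write-backs. Consider the $h$ new nodes and any $k-h$ helpers. Their new contents are determined by the old contents of those helpers and the messages of the other $s$ helpers. These messages must therefore contain at least $hs$ chunks. Averaging shows that the total download is at least $h(d-h+1)$ chunks.

**Storing a file.** Let $q\ge n+2s$, and choose distinct elements $a_j$, $\sigma_c$, $p_c$ of $\mathbb F_q$, for $1\le j\le n$ and $c$ modulo $s$. Let $\gamma\ne0$ have degree $s(s-1)+1$ over $\mathbb F_q$. The code consists of all tuples $(g_0,\ldots,g_{s-1})$ of polynomials over $\mathbb F_q(\gamma)$ of degree less than $d$ such that
$$g_u(p_v)=\gamma\,g_v(\sigma_u)\qquad\text{for all ordered pairs }u\ne v. \tag{4}$$
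We again use the layout of Definition 3.

**Lemma 5.** *Let $C$ be a set of $h$ slots, where $1\le h\le s$. For each $c\in C$, let $X_c$ be a set of $d-h+1$ points of $\mathbb F_q\setminus\{p_0,\ldots,p_{s-1}\}$. Then the values of $g_c$ on $X_c$, for $c\in C$, determine all the polynomials $g_c$ with $c\in C$.*

*Proof.* These values, together with the equations (4) for $u,v\in C$, give $h(d-h+1)+h(h-1)=hd$ linear equations in $hd$ unknown coefficients. The determinant is $\Delta(\gamma)$ for a polynomial $\Delta\in\mathbb F_q[z]$ of degree at most $h(h-1)$.

At $z=0$, the system separates. It prescribes each $g_c$ at the $d$ distinct points of $X_c\cup\{p_v:v\in C,\ v\ne c\}$. Hence $\Delta(0)\ne0$. Since the degree of $\gamma$ exceeds that of $\Delta$, we have $\Delta(\gamma)\ne0$. ∎

**Theorem 3.** *This code stores $ks$ chunks using $s$ chunks per node. It repairs every sequence of batches of failures, where each batch has its own size $h\le\min\{k,s\}$ and its own arbitrary set of $d-h+1$ helpers. Each helper reads and sends $h$ stored chunks, which is optimal. After every batch, the system is MDS and at most $s-1$ nodes are away from home. A batch has at most $h(s-1)$ write-backs.*

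*Proof.* In each slot, distinct nodes use distinct points. Lemma 5 with $h=s$ therefore shows that any $k$ nodes determine the codeword. The dimension is at least $sd-s(s-1)=ks$, and hence is exactly $ks$.

Suppose that $h$ nodes fail after round $t$. We give their replacements the births $t+1,\ldots,t+h$ and advance the round number to $t+h$. The helpers send the slots in $C=\{t+1,\ldots,t+h\}$. By Lemma 5, the repairer learns $g_c$ for all $c\in C$.

It can now compute every chunk in a slot of $C$. A new node with birth $\tau$ also needs $g_c(\sigma_\tau)$ for $c\notin C$. By (4), this equals $\gamma^{-1}g_\tau(p_c)$, which is known because $\tau\in C$. Among the survivors, only young nodes change, and only in slots of $C$. ∎

## VI. Evaluation

We evaluate the two costs that EER codes introduce, namely lag and write-backs. We first show that they cannot be reduced for long linear codes, and then compare our codes with earlier ones.

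### A. Optimality of the Lag and the Write-Backs

Consider a linear scheme at a corner point, with $\beta$ field symbols per chunk. We let only nodes $1,\ldots,d+1$ fail or help. In any state, the linear relations among the contents of these nodes form a space $\mathcal W$. By (2),
$$\dim\mathcal W=\big((d+1)\alpha-B\big)\beta=\Big(\alpha+\tbinom\alpha2+\tbinom s2\Big)\beta\le\alpha^2\beta.$$

Call node $i$ *$b$-recoverable* if $b+1$ independent linear combinations of its symbols can be computed linearly from at most $b$ linear combinations of the symbols of each of the other $d$ nodes.

**Lemma 6.** *In any state, at most $\binom{\alpha^2\beta}{b+1}$ nodes are $b$-recoverable.*

*Proof.* Let $\pi_j$ send a relation in $\mathcal W$ to its coefficient vector at node $j$. A $b$-recoverable node $i$ gives a subspace $W_i\subseteq\mathcal W$ of dimension $b+1$. On $W_i$, the map $\pi_i$ is injective, while every other $\pi_j$ has rank at most $b$.

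Let $\eta_i\in\bigwedge^{b+1}\mathcal W$ be the exterior product of a basis of $W_i$. Then $(\bigwedge^{b+1}\pi_j)(\eta_i)\ne0$ if and only if $j=i$. Hence the $\eta_i$ are linearly independent, and their number is at most $\dim\bigwedge^{b+1}\mathcal W$. ∎

**Theorem 4.** *Consider a linear EER code with lag $L$ that attains (1) at the corner point $\alpha$.*

1. *If $d\ge2^{\alpha^2\beta}$, then $L\ge\alpha-1$.*
2. *If $d\ge L+\binom{\alpha^2\beta}{\beta+1}$, then some failure sequence forces at least $(T-L)(\alpha-1)$ chunks of write-back in the first $T$ rounds, for every $T$.*

*Proof.* For statement 1, suppose that $L\le\alpha-2$. Starting from the initial state, let node $i$ fail in round 1, and let other nodes fail in rounds $2,\ldots,L+1$.

Modulo the earlier messages, each message is a linear function of the initial contents of its sender. The initial contents of node $i$ are never used. All messages can therefore be computed from at most $b=(L+1)\beta$ combinations of the initial symbols of each other node.

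After round $L+1$, node $i$ is at home, and its contents are a function of the messages. Since $b<\alpha\beta$, node $i$ is $b$-recoverable in the initial state. This holds for all $d+1$ nodes. Lemma 6 then gives $d+1\le2^{\alpha^2\beta}$, a contradiction.

For statement 2, in each round we fail a node $i$ that did not fail in the previous $L$ rounds and is not $\beta$-recoverable in the current state. Lemma 6 shows that such a node exists, and it is at home when it fails.

View stored symbols as linear functionals on the file. Let $V_i$ be the span of the home contents of node $i$. Equality in (1) forces $\dim V_i=\alpha\beta$, as shown in the Appendix. Let $U$ be the span of the messages of this round. Since $i$ is not $\beta$-recoverable, $\dim(V_i\cap U)\le\beta$.

The new contents of node $i$ lie in $U$. The node must be at home $L$ rounds later, and it does not fail in between. If it receives $w$ write-back symbols in that period, then $\alpha\beta\le\beta+w$. Summing over the first $T-L$ failures proves the statement. ∎

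Our codes have $\beta=1$ over their coding fields. Among such linear codes, their lag is optimal once $d\ge2^{\alpha^2}$. Their number of write-backs per round is optimal for that lag once $d\ge\alpha-1+\binom{\alpha^2}{2}$.

### B. Comparison with Earlier Codes

The table compares codes that attain the minimum storage point with $d=n-1$, for fixed $r=n-k\ge2$.

| Scheme | Chunks per node | Field size | Uncoded repair | Nodes away from home | Write-backs per round |
|---|---|---|---|---|---|
| Any linear exact repair [4] | $\exp(\Omega(k/r))$ | — | possible | $0$ | $0$ |
| Functional repair [11] | $r$ | $O(n^{r^2-1})$ | yes | up to $n$ | $0$ |
| Theorem 2 | $r$ | $q\ge n+\binom r2$ | no | $\le r-1$ | $\le r-1$ |
| Theorem 3 | $r$ | $q^{r^2-r+1}$, $q\ge n+2r$ | yes | $\le r-1$ | $\le r-1$ |

Counting write-backs, our traffic exceeds the cut-set bandwidth by a factor of at most $1+(r-1)/(n-1)$.

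For example, take a $(128,112)$ Reed–Solomon code over $\mathrm{GF}(2^8)$. Theorem 2 applies with 16 bytes per node, since $128+\binom{16}{2}\le256$. A repair downloads $127/16$ node sizes and writes back at most $15/16$ of a node size, whereas conventional repair downloads 112 node sizes.

For the same $(n,k)$, Theorem 3 gives uncoded repair with $16\cdot241=3856$ bytes per node. Linear exact uncoded repair at the cut-set bound needs at least $r^{\lceil(n-1)/r\rceil}=2^{32}$ symbols per node [13].

## VII. Conclusions

Allowing at most $\alpha-1$ write-backs per repair closes the gap between exact and functional repair. The entire cut-set tradeoff is then attained by explicit codes with uncoded repair, arbitrary helpers, and all but $\alpha-1$ nodes in their original state. At minimum storage, ordinary Reed–Solomon codes meet the bound with $d-k+1$ symbols per node.

Two questions remain open. We do not know whether the small fields of Theorem 2 can be combined with uncoded repair for all parameters. We also do not know whether functional repair can attain the minimum storage point with $n-k$ symbols per node, over fields of size polynomial in $n$ for all $k$, when write-backs are forbidden.

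## Appendix

We prove Lemma 1 by adapting the cut of [1]. Fix $0\le p\le k$. Let nodes $p+1,\ldots,k$ fail in this order, each time with the other nodes of $\{1,\ldots,d+1\}$ as helpers. In the round in which node $j$ fails, call the messages from nodes $j+1,\ldots,d+1$ *fresh*.

We claim that the initial contents of nodes $1,\ldots,p$ and the fresh messages determine all messages. We argue by induction on the rounds. When node $j$ fails, each of the nodes $p+1,\ldots,j-1$ holds a function of earlier messages. Each of the nodes $1,\ldots,p$ holds a function of its initial contents and earlier messages. Hence the messages that are not fresh are determined, which proves the claim.

The same data therefore determine the final contents of nodes $1,\ldots,k$, and thus the file. Counting symbols gives
$$M\le pA+\sum_{i=p}^{k-1}(d-i)\beta.$$
Minimizing over $p$ yields (1).

At the corner point $\alpha$, the minimum is attained at $p=d-\alpha+1\ge1$. If a linear scheme has $M=B\beta$, then the initial symbols of nodes $1,\ldots,p$ must be linearly independent, since otherwise the count above would be smaller than $M$. Any node can be labeled as node 1. Hence the home contents of every node have rank $\alpha\beta$, as used in Theorem 4. ∎
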